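\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\un}{\mathrm{u}}

\title{Isomorphic representations of $p$-convolution algebras on $L^q$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an infinite locally compact group and let $p\neq2$. We prove that the algebras of $p$-pseudofunctions, $p$-pseudomeasures and $p$-convolvers, and the full group $L^p$-operator algebra, admit no bicontinuous embedding into the operators on an $L^q$-space if $|\frac1p-\frac12|>|\frac1q-\frac12|$. In particular, they are not isomorphic to operator algebras. The same holds when the inequality is reversed, except possibly for discrete groups whose amenable subgroups are finite of bounded order. Gardella and Thiel had excluded isometric embeddings. For conjugate exponents, we show that an isometric embedding exists if and only if $G$ is abelian, which corrects their classification, and that for solvable $G$ a bicontinuous embedding exists if and only if $G$ is virtually abelian.

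As an application, the Banach algebra structure of an $L^p$-crossed product by an infinite group determines $p$ up to conjugation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homomorphism from a Banach algebra $A$ to the bounded operators on a Banach space will be called an \emph{isomorphic representation} if it is bounded and bounded below. Let $G$ be a locally compact group, let $p\in[1,\infty)$, and let $\lambda_p$ denote left convolution on $L^p(G)$. The algebra $F^p_\lambda(G)$ of $p$-pseudofunctions is the norm closure of $\lambda_p(L^1(G))$. For $p>1$, its weak$^*$ closure is the algebra $PM_p(G)$ of $p$-pseudomeasures, and its bicommutant is the algebra $CV_p(G)$ of $p$-convolvers; see \cite{Her73}. The full algebra $F^p(G)$ of Phillips \cite{Phi} is the completion of $L^1(G)$ with respect to all contractive representations on $L^p$-spaces. We call these four algebras the \emph{$p$-convolution algebras} of $G$, and we call the first three \emph{reduced}. Each is isometrically representable on an $L^p$-space, and we ask on which other $L^q$-spaces it can act. The answer depends on the number
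\[\theta_p=\tfrac12+\left|\tfrac1p-\tfrac12\right|.\]

Neufang and Runde \cite{NR} ruled out Hilbert spaces, for $p\neq2$, when $G$ is amenable and has a closed infinite abelian subgroup. Gardella and Thiel then proved that if $G$ is nontrivial, $p\neq2$ and $q>1$, an \emph{isometric} representation on an $L^q$-space forces $\theta_p=\theta_q$; see Theorem~4.12 in~\cite{GT}. Later they showed that, for $p\neq2$, the isometric isomorphism class of a reduced algebra determines $G$ \cite{GT22}. Both proofs rest on Lamperti's description of the isometries of an $L^q$-space, which gives no information once the norm is replaced by an equivalent one. The first proof also reduces to a cyclic subgroup, and a finite cyclic subgroup cannot obstruct an isomorphic representation. On the isomorphic side, Cowling and Fournier \cite{CF} showed that $CV_q(G)$ is not contained in $CV_p(G)$ if $G$ is infinite and $\theta_p>\theta_q$. Their theorem concerns the identity map, and not arbitrary representations.

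In this paper we remove the isometry assumption. Let $G$ be infinite and let $p\neq2$. We show in Theorems~\ref{thm:large} and~\ref{thm:small} that \emph{no $p$-convolution algebra of $G$ has an isomorphic representation on an $L^q$-space} if either
\begin{enumerate}
\item $\theta_p>\theta_q$; or
\item $\theta_p<\theta_q$, and $G$ has amenable subgroups of arbitrarily large order, finite or infinite.
\end{enumerate}
The value $q=1$ is allowed. The condition in~(2) holds for all nondiscrete groups, all infinite amenable groups, and all groups of unbounded exponent. The restrictions that $G$ be infinite and that $p\neq2$ are both needed. It follows from~(1) that a $p$-convolution algebra of an infinite group determines $\theta_p$ as a Banach algebra; see Corollary~\ref{cor:iso}.

There remains the conjugate exponent $q=p'$. Theorems~4.11 and~4.12 in~\cite{GT} assert that an isometric representation always exists in this case. However, transposition only provides an anti-isomorphism, as recorded in \cite{GT22}, and convolution norms on nonabelian groups can be asymmetric in $p$ and $p'$. This asymmetry was found by Oberlin \cite{Obe} and established for finite nonabelian groups by Herz \cite{Her76}; for Lie groups and free groups, see \cite{Loh, Pyt, DGR}. We show that the assertion fails for \emph{every} nonabelian group. The resulting classification (Theorem~\ref{thm:isometric}) is that, for nontrivial $G$ and all $p,q\in[1,\infty)$, an isometric representation on an $L^q$-space exists if and only if
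\[p=q,\quad\text{or}\quad G\text{ is abelian and } p\in\{2,q'\}.\]
We also classify isomorphic representability when $G$ is infinite and is either virtually solvable or contains a discrete nonabelian free subgroup (Theorem~\ref{thm:tits}). For $q>1$, a reduced algebra then has an isomorphic representation on an $L^q$-space if and only if $p\in\{2,q\}$, or $p=q'$ and $G$ is virtually abelian. We have not been able to prove this for all infinite groups; the cases left open are listed after Question~\ref{qst}.

The proofs proceed as follows.
\begin{enumerate}
\item[Step 1.] A representation of a $p$-convolution algebra yields a uniformly bounded representation $\rho$ of $G$, with two-sided estimates on finitely supported measures (Proposition~\ref{prop:reduction}).
\item[Step 2.] Following Cowling and Fournier, we test $\rho$ on Rudin--Shapiro elements. Building these from large Hadamard matrices absorbs the bound of $\rho$, and settles the case $\theta_p>\theta_q$ without amenability.
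\item[Step 3.] For $\theta_p<\theta_q$, we prove an equivariant form of the Kadec--Pe{\l}czy\'nski dichotomy \cite{KP}. In a uniformly bounded representation of an amenable group on an $L^q$-space, Rudin--Shapiro elements grow either as on a Hilbert space or as on $\ell^q$, and never at an intermediate rate (Proposition~\ref{prop:dichotomy}).
\item[Step 4.] For $p<2<q=p'$, noncommutativity produces perturbations of size $\ep$ that increase norms by order $\ep^p$ on $\ell^p(G)$. On an $L^q$-space, smoothness only allows order $\ep^2$. In solvable groups this discrepancy can be accumulated.
\end{enumerate}

\subsection{Notation}
Banach spaces are complex, measure spaces are localizable, $E'$ is the dual of $E$, and $p'\in(1,\infty]$ is the exponent conjugate to $p$. Thus $\theta_p=\max\{1/p,1/p'\}$. A \emph{$QSL^p$-space} is a closed subspace of a quotient of an $L^p$-space. We write $\C G$ for the algebra of finitely supported measures on $G$, identify $g\in G$ with its point mass, and set $\check f(g)=f(g^{-1})$. Subgroups need not be closed. Characters, solvability and amenability of subgroups always refer to the underlying abstract group. Statement numbers in \cite{GT} are those of its arXiv version.

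\section{Preliminaries}

In this section we replace the convolution algebras by a single condition on $\C G$, which does not involve the topology of $G$.

\begin{df}
For $f\in\C G$, let $\|f\|_{\lambda,p}$ be the norm of left convolution by $f$ on $\ell^p(G)$. Let $\|f\|_{\un,p}$ be the supremum of $\|\sigma(f)\|$ over all isometric representations $\sigma$ of the abstract group $G$ on $QSL^p$-spaces. A homomorphism $\rho\colon\C G\to\B(E)$, not necessarily unital, is \emph{$p$-admissible with constant $C\geq1$} if
\[C^{-1}\|f\|_{\lambda,p}\leq\|\rho(f)\|\leq C\|f\|_{\un,p}\qquad\text{for all }f\in\C G.\]
\end{df}

\begin{rem}\label{rem:dual}
Such a homomorphism satisfies $\|\rho(g)\|\leq C$ for $g\in G$, and its restriction to any subgroup is $p$-admissible with the same constant. Transposition gives $\|\check f\|_{\lambda,p}=\|f\|_{\lambda,p'}$. Testing on a point mass, we get
\begin{equation}\label{eq:delta}
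\|f\|_{\lambda,p}\geq\max\{\|f\|_p,\|f\|_{p'}\}.
\end{equation}
If $p>1$, duals of $QSL^p$-spaces are $QSL^{p'}$-spaces. Hence $\rho^\vee(f)=\rho(\check f)'$ defines a $p'$-admissible homomorphism on $E'$, again with the same constant.
\end{rem}

The next lemma is a variant of the extension procedure in \cite{GT20}.

\begin{lma}\label{lma:extend}
Let $A$ be a Banach algebra with a contractive left approximate identity, and let $f\mapsto L_f$ be a homomorphism from $\C G$ to the bounded left multipliers of $A$. Let $\varphi\colon A\to\B(E)$ be a homomorphism with $c\|a\|\leq\|\varphi(a)\|\leq C\|a\|$ for all $a\in A$, where $c>0$. Then there is a homomorphism $\rho\colon\C G\to\B(E'')$ with
\[(c/C)\|L_f\|\leq\|\rho(f)\|\leq C\|L_f\|\qquad\text{for all }f\in\C G.\]
\end{lma}
\begin{proof}
Take the approximate identity $(e_\alpha)$ to be a universal net, and define $T_f\in\B(E')$ by $\langle x,T_fy\rangle=\lim_\alpha\langle\varphi(L_fe_\alpha)x,y\rangle$. Then $T_f$ is linear in $f$, and $\|T_f\|\leq C\|L_f\|$. For $a\in A$ we have $(L_fe_\alpha)a\to L_fa$, so
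\[\langle\varphi(a)x,T_fy\rangle=\langle\varphi(L_fa)x,y\rangle.\]
This implies $c\|L_fa\|\leq C\|T_f\|\|a\|$. Taking $a=L_he_\alpha$ and passing to the limit, it also implies $T_hT_f=T_{fh}$. Now set $\rho(f)=T_f'$.
\end{proof}

Recall that the bidual of an $L^q$-space is an $L^q$-space, also for $q=1$.

\begin{prop}\label{prop:reduction}
Suppose that a $p$-convolution algebra of $G$ has an isomorphic representation $\varphi$ on $E$. Then there is a $p$-admissible homomorphism $\rho\colon\C G\to\B(E'')$, with constant $C=1$ if $\varphi$ is isometric. If the algebra is reduced, then also $\|\rho(f)\|\leq C\|f\|_{\lambda,p}$ whenever $f$ is supported in a discrete subgroup.
\end{prop}
\begin{proof}
Since every reduced algebra contains $F^p_\lambda(G)$, we may assume that the algebra is $A=F^p_\lambda(G)$ or $A=F^p(G)$. A contractive representation $\pi$ of $L^1(G)$ on an $L^p$-space induces an isometric representation $\sigma$ of $G$ on its essential subspace, with $\pi(f*h)=\sigma(f)\pi(h)$ for $f\in\C G$ and $h\in L^1(G)$. Thus $h\mapsto f*h$ extends to a left multiplier $L_f$ of $A$ with $\|L_f\|\leq\|f\|_{\un,p}$. In the reduced case we get $\|L_f\|\leq\|\lambda_p(f)\|$.

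If $(e_\alpha)$ is a contractive approximate identity of $L^1(G)$, then $\lambda_p(f*e_\alpha)\to\lambda_p(f)$ strongly, so $\|L_f\|\geq\|\lambda_p(f)\|$. Moreover, $\|\lambda_p(f)\|\geq\|f\|_{\lambda,p}$. To see this, let $\xi\in\C G$ and apply $\lambda_p(f)$ to $\xi*1_V$, where $V$ is a compact neighborhood of the unit whose left translates by the points of the supports of $\xi$ and $f*\xi$ are disjoint. Finally, if $f$ is supported in a discrete subgroup $\Gamma$, then Weil's formula $\int_G\phi=\int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma}\phi(\gamma x)\,dx$ gives $\|\lambda_p(f)\|\leq\|f\|_{\lambda,p}$. The result follows from Lemma~\ref{lma:extend}.
\end{proof}

We will use three classical inequalities. First, if $E$ is a $QSL^q$-space and $T$ is a scalar $n\times n$ matrix, then
\begin{equation}\label{eq:matrix}
\|T\otimes\mathrm{id}_E\|_{\B(\ell^q_n(E))}\leq\|T\|_{\B(\ell^q_n)}.
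\end{equation}
This is Fubini's theorem for $L^q$-spaces, and it passes to quotients and subspaces. Second, every operator $T$ on an $L^r$-space, for $1\leq r\leq\infty$, satisfies the Marcinkiewicz--Zygmund inequality
\begin{equation}\label{eq:MZ}
\Big\|\Big(\sum|Ty_i|^2\Big)^{1/2}\Big\|_r\leq\|T\|\,\Big\|\Big(\sum|y_i|^2\Big)^{1/2}\Big\|_r.
\end{equation}
Third, for $2\leq q<\infty$ and $\kappa=q-1$, every $L^q$-space satisfies (see \cite{BCL})
\begin{equation}\label{eq:smooth}
\|y+z\|^2+\|y-z\|^2\leq2\|y\|^2+2\kappa\|z\|^2.
\end{equation}

\section{\texorpdfstring{$F^p_\lambda(G)$}{Fp(G)} is not isomorphic to \texorpdfstring{$F^q_\lambda(G)$}{Fq(G)}}

Here we treat the range $\theta_p>\theta_q$. Our test elements are matrix versions of the Rudin--Shapiro measures used in \cite{CF}.

\begin{df}
Let $n$ be a power of $2$, and let $H$ be the $n\times n$ Walsh matrix, that is, a tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Given $a_{j,i}\in G$, for $1\leq j\leq k$ and $1\leq i\leq n$, set $D_j=\mathrm{diag}(a_{j,1},\ldots,a_{j,n})\in M_n(\C G)$. The upper left entry of $HD_kH\cdots HD_1H$ has the form
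\[w=\sum_{i_1,\ldots,i_k}\pm\,a_{k,i_k}\cdots a_{1,i_1},\]
and we call it a \emph{Rudin--Shapiro element of type $(n,k)$}. It is \emph{proper} if these $n^k$ products are distinct.
\end{df}

Since $H$ is symmetric, $\check w$ is again a Rudin--Shapiro element of type $(n,k)$.

\begin{lma}\label{lma:RS}
Let $w$ be a Rudin--Shapiro element of type $(n,k)$.
\begin{enumerate}
\item If $E$ is a $QSL^q$-space and $\rho\colon\C G\to\B(E)$ is a homomorphism with $\|\rho(g)\|\leq C$ for all $g\in G$, then $\|\rho(w)\|\leq C^kn^{(k+1)\theta_q}$. In particular, $\|w\|_{\un,p}\leq n^{(k+1)\theta_p}$.
\item If $w$ is proper, then $\|w\|_{\lambda,p}\geq n^{k\theta_p}$.
\item If $|G|>n^{2k}$, then $\C G$ contains a proper element of type $(n,k)$.
\end{enumerate}
\end{lma}
\begin{proof}
(1). The norm of $H$ is $n$ on $\ell^1_n$ and on $\ell^\infty_n$, and it is $\sqrt n$ on $\ell^2_n$. By interpolation and~\eqref{eq:matrix}, its norm on $\ell^q_n(E)$ is at most $n^{\theta_q}$. Each $D_j$ acts on $\ell^q_n(E)$ with norm at most $C$.

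(2). This follows from~\eqref{eq:delta}.

(3). Let $T$ be the set of products formed from the first $j-1$ levels, with $T=\{1\}$ if $j=1$. Choose $a_{j,i}$ outside $\bigcup_{l<i}a_{j,l}TT^{-1}$, which has at most $n^{2k}$ elements. Then the sets $a_{j,i}T$ are disjoint.
\end{proof}

\begin{thm}\label{thm:large}
Let $G$ be an infinite locally compact group, and let $p,q\in[1,\infty)$ satisfy $\theta_p>\theta_q$. Then $\C G$ has no $p$-admissible homomorphism on a $QSL^q$-space. Consequently, no $p$-convolution algebra of $G$ has an isomorphic representation on a $QSL^q$-space.
\end{thm}
\begin{proof}
Suppose that $\rho$ is $p$-admissible with constant $C$, and fix $k$ with $k\theta_p>(k+1)\theta_q$. Applying Lemma~\ref{lma:RS} to a proper element of type $(n,k)$, we get
\[C^{-1}n^{k\theta_p}\leq C^kn^{(k+1)\theta_q},\]
which is false for large $n$. Since $q>1$, every $QSL^q$-space is reflexive, so the last assertion follows from Proposition~\ref{prop:reduction}.
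\end{proof}

\begin{cor}\label{cor:iso}
Let $p,q\in[1,\infty)$.
\begin{enumerate}
\item A $p$-convolution algebra of $G$ is isomorphic to a closed algebra of operators on a Hilbert space if and only if $p=2$ or $G$ is finite.
\item If a $p$-convolution algebra and a $q$-convolution algebra of two infinite groups are isomorphic as Banach algebras, then $p$ and $q$ are equal or conjugate.
\end{enumerate}
\end{cor}

\section{Nonrepresentability on \texorpdfstring{$L^q$}{Lq}-spaces}

We turn to the range $\frac12<\theta_p<\theta_q$. If $q<p<2$, then every $L^p$-space is a subspace of an $L^q$-space, so no estimate valid on all $QSL^q$-spaces can help. We will instead use the lattice structure of an $L^q$-space and of its dual, through the following dichotomy.

\begin{prop}\label{prop:dichotomy}
Let $q\in[1,2)$, let $E$ be an $L^q$-space, and let $G$ be an amenable discrete group. Let $\rho\colon\C G\to\B(E)$ be a homomorphism with $\|\rho(g)\|\leq C$ for all $g\in G$, where $C\geq1$. For every $k\in\N$, at least one of the following holds:
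\begin{enumerate}
\item $\|\rho(v)\|\leq32\,C^3\,2^{k}\,2^{l/2}$ for all $l\in\N$ and all Rudin--Shapiro elements $v$ of type $(2,l)$;
\item $\|\rho(w)\|\geq2^{k/q}/(4C^2)$ for some Rudin--Shapiro element $w$ of type $(2,k)$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $N=2^k$ and $\delta=1/(32C^3N)$. Assume that (1) fails, so that $\|\rho(v)\|>\delta^{-1}2^{l/2}$ for some $v$ of type $(2,l)$. Write $E=L^q(\Omega)$ and $E'=L^r(\Omega)$, where $r=q'>2$. For $g\in G$, $x\in E$ and $y\in E'$, we abbreviate $\rho(g)x$ to $gx$, and $\rho^\vee(g)y=\rho(g^{-1})'y$ to $gy$.

By amenability, there is a universal net $(\nu_\alpha)$ of symmetric, finitely supported probability measures with $\|\nu_\alpha*g-\nu_\alpha\|_1\to0$ for all $g\in G$. (Symmetry is arranged by replacing $\nu_\alpha$ with $\check\nu_\alpha*\nu_\alpha$.) For $y_1,y_2\in E'$, set
\[S_\alpha(y_1,y_2)=\Big\|\sum_{t}\nu_\alpha(t)\big(|ty_1|^2+|ty_2|^2\big)\Big\|_{r/2}^{1/2}\quad\text{and}\quad S=\lim_\alpha S_\alpha.\]
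We write $S_\alpha(y)$ and $S(y)$ when the arguments are $(y,0)$. Since $r/2\geq1$, the triangle inequality gives $S(y)\leq C\|y\|$. Asymptotic invariance and the parallelogram law give
\begin{equation}\label{eq:S}
S(g_1y_1,g_2y_2)=S(y_1,y_2)\quad\text{and}\quad S(y_1+y_2,y_1-y_2)=\sqrt2\,S(y_1,y_2).
\end{equation}

\textbf{Claim 1:} \emph{There are unit vectors $x\in E$ and $y\in E'$ such that $\langle gx,gy\rangle\geq\frac12$ and $S(gy)<2C\delta$ for all $g\in G$.}

Choose a unit vector $y_0$ such that $y_1=\rho(v)'y_0=\rho^\vee(\check v)y_0$ has norm greater than $\delta^{-1}2^{l/2}$. The vector $y_1$ is the first coordinate of the pair obtained from $(y_0,0)$ by applying $l+1$ copies of $H$ and $l$ diagonal matrices of group elements. Hence $S(y_1)\leq2^{(l+1)/2}C$ by~\eqref{eq:S}. Set $y=y_1/\|y_1\|$. Then $S(gy)=S(y)<2C\delta$ for all $g$, and $\rho(1)'y=y$. Thus $\langle gx,gy\rangle=\langle x,y\rangle$ for all $x\in E$, and any unit vector $x$ with $\langle x,y\rangle\geq\frac12$ proves the claim.

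\textbf{Claim 2:} \emph{There are $a_1,\ldots,a_k,g\in G$ such that the $N$ products $a_k^{\ep_k}\cdots a_1^{\ep_1}$, for $\ep_j\in\{0,1\}$, listed as $t_1,\ldots,t_N$, satisfy}
\[\sum_{i\neq j}\int_\Omega|gt_ix|\,|gt_jy|\leq N/8.\]

For $s,t\in G$, set
\[O(s,t)=\lim_\alpha\sum_g\nu_\alpha(g)\int_\Omega|gsx|\,|gty|.\]
Then $O(as,at)=O(s,t)$ for all $a\in G$. For any index $\beta$ and any $g\in G$, the inequalities of Cauchy--Schwarz and H\"older, together with~\eqref{eq:MZ} for $\rho^\vee(g)$, give
\[\sum_a\nu_\beta(a)\int_\Omega|gsx|\,|gaty|\leq\|gsx\|_q\Big\|\Big(\sum_a\nu_\beta(a)|gaty|^2\Big)^{1/2}\Big\|_r\leq C^2S_\beta(ty).\]
Average over $g$ and take the limit. Since $O(as,t)=O(s,a^{-1}t)$ and $\nu_\beta$ is symmetric, we obtain
\begin{equation}\label{eq:O}
\sum_a\nu_\beta(a)\big(O(s,at)+O(as,t)\big)\leq2C^2S_\beta(ty).
\end{equation}

We construct lists $T_j$ of length $2^j$, starting from $T_0=(1)$, by letting $T_j$ be the concatenation of $T_{j-1}$ and $a_jT_{j-1}$. Let $\Sigma_j$ be the sum of $O(s,t)$ over all ordered pairs of entries in different positions of $T_j$. Given $T_{j-1}$, choose $\beta$ with $S_\beta(ty)<2C\delta$ for all its entries $t$. By~\eqref{eq:O}, there is $a_j\in G$ with
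\[\sum_{s,t\in T_{j-1}}\big(O(s,a_jt)+O(a_js,t)\big)\leq4C^3\delta\,4^{j-1}.\]
Then $\Sigma_j\leq2\Sigma_{j-1}+C^3\delta\,4^j$, and induction gives $\Sigma_j\leq2C^3\delta\,4^j$. Hence $\Sigma_k\leq N/16$. Since $\Sigma_k$ is a limit of averages over $g$ of the sum in the claim, a suitable $g$ exists. This proves Claim~2.

Let $w=\sum_i\eta_it_i$, with $\eta_i=\pm1$, be the Rudin--Shapiro element given by $D_j=\mathrm{diag}(1,a_j)$. Set $x_i=gt_ix$ and $y_i=gt_iy$. Partition $\Omega$ into measurable sets $\Omega_i$ on which $|y_i|=\max_j|y_j|$, and set $z=\sum_i\eta_i1_{\Omega_i}y_i$. Then $\|z\|_r\leq CN^{1/r}$. The function $\eta_iz-y_i$ vanishes on $\Omega_i$, and its modulus on $\Omega_j$ is at most $2|y_j|$. Therefore
\[\operatorname{Re}\langle\rho(g)\rho(w)x,z\rangle\geq\sum_i\langle x_i,y_i\rangle-2\sum_{i\neq j}\int_\Omega|x_i|\,|y_j|\geq\frac N4.\]
It follows that $\|\rho(w)\|\geq N^{1/q}/(4C^2)$, so (2) holds.
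\end{proof}

We say that $G$ has \emph{large amenable subgroups} if, for every $N\in\N$, it has an amenable subgroup with more than $N$ elements.

\begin{thm}\label{thm:small}
Let $G$ be a locally compact group with large amenable subgroups, and let $p,q\in[1,\infty)$ satisfy $\frac12<\theta_p<\theta_q$. Then $\C G$ has no $p$-admissible homomorphism on an $L^q$-space. Consequently, no $p$-convolution algebra of $G$ has an isomorphic representation on an $L^q$-space.
\end{thm}
\begin{proof}
Suppose that $\rho$ is $p$-admissible with constant $C$. We have $p>1$ and $q\neq2$, so by Remark~\ref{rem:dual} we may assume that $q<2$. Then $\theta_q=1/q$. Choose first $k$, and then $l$, such that
\[C\,2^{(k+1)\theta_p}<2^{k/q}/(4C^2)\quad\text{and}\quad C^{-1}2^{l\theta_p}>32\,C^3\,2^k\,2^{l/2}.\]
Restrict $\rho$ to an amenable subgroup with more than $2^{2l}$ elements. Part~(1) of Lemma~\ref{lma:RS} excludes the second alternative of Proposition~\ref{prop:dichotomy}, while parts~(2) and~(3) exclude the first. This contradiction proves the first assertion, and the second follows from Proposition~\ref{prop:reduction}.
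\end{proof}

\begin{rem}\label{rem:large}
Every nondiscrete locally compact group has an infinite abelian subgroup. Indeed, it contains either a nontrivial one-parameter subgroup or an infinite compact subgroup, and infinite compact groups have infinite abelian subgroups by Zelmanov's theorem \cite{Zel}. Thus an infinite group without large amenable subgroups is discrete, nonamenable and of bounded exponent, and its finite subgroups have bounded order.
\end{rem}

For isometric representations, finite groups give obstructions too. The following contains the necessary condition of \cite{GT} and extends it to $q=1$. As there, the proof uses Lamperti's theorem.

\begin{prop}\label{prop:cyclic}
Let $G$ be nontrivial, and let $p,q\in[1,\infty)$ with $p\neq2$. If $\C G$ has a $p$-admissible homomorphism $\rho$ with constant $1$ on an $L^q$-space, then $\theta_p=\theta_q$.
\end{prop}
\begin{proof}
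If $G$ contains $\Z$, apply Theorems~\ref{thm:large} and~\ref{thm:small}. Otherwise, we may assume that $G=\langle a\rangle$ has prime order $m$. The range of the contractive projection $\rho(1)$ is an $L^q$-space \cite{BL}, so we may assume that $\rho$ is unital. Then $T=\rho(a)$ is an invertible isometry.

Set $w=1+ia$ if $m=2$, and $w=\sum_{j=1}^me^{2\pi ij^2/m}a^j$ otherwise. The Fourier transform of $w$ has constant modulus $\sqrt m$, so interpolation and~\eqref{eq:delta} give $\|w\|_{\lambda,t}=m^{\theta_t}$ for all $t\in[1,\infty)$. An isometric representation $\sigma$ of $G$ on a $QSL^t$-space $X$ embeds into translation on $\ell^t(G,X)$, via $x\mapsto m^{-1/t}(\sigma(g^{-1})x)_g$. Thus $\|w\|_{\un,t}=m^{\theta_t}$ by~\eqref{eq:matrix}. We deduce that $m^{\theta_p}=\|\rho(w)\|\leq m^{\theta_q}$. In particular, $q\neq2$.

By Lamperti's theorem (Section~3 in~\cite{GT22}), $T$ is a weighted composition operator, given by an automorphism $\tau$ of the measure algebra with $\tau^m=\mathrm{id}$. If $\tau=\mathrm{id}$, then $T$ is a multiplication operator and $\|\rho(w)\|=\sqrt m$, which contradicts $p\neq2$. So there is a set $B_0$ not fixed by $\tau$. For $0<j<m$, set $B_j=B_{j-1}\setminus\tau^j(B_{j-1})$. Since $\tau$ is a power of $\tau^j$, which has finite order, induction shows that $B_j$ is nonzero and is not fixed by $\tau$. The sets $\tau^j(B_{m-1})$, for $0\leq j<m$, are disjoint. Hence the orbit of a unit vector supported in $B_{m-1}$ spans a copy of $\ell^q(G)$ on which $T$ is the shift. This gives $\|\rho(w)\|\geq m^{\theta_q}$, as required.
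\end{proof}

\section{Conjugate exponents}

In this section we treat $q=p'$. The basic tool says that a coboundary perturbs an almost invariant vector only to second order.

\begin{lma}\label{lma:smooth}
Let $X$ be a Banach space satisfying~\eqref{eq:smooth}, let $u\in\B(X)$ be a contraction, let $y,v\in X$, and set $z=v-uv$. For every $M\in\N$, we have
\[\|y+z\|^2\leq\|y\|^2+2\kappa\|z\|^2+2\|y\|\big(M\|uy-y\|+2\|v\|/M\big).\]
\end{lma}
\begin{proof}
Set $c=M\|uy-y\|+2\|v\|/M$. Applying the contraction $\frac1M\sum_{j=0}^{M-1}u^j$ to $y-z$ shows that $\|y-z\|\geq\|y\|-c$. Hence $\|y-z\|^2\geq\|y\|^2-2c\|y\|$, and we substitute this into~\eqref{eq:smooth}.
\end{proof}

Let $K$ be an amenable subgroup of $G$ and let $\chi$ be a character of $K$. Normalizing $\overline\chi1_F$ in $\ell^p(K)$, for left F\o lner sets $F\subseteq K$, we obtain unit vectors $\xi_F$ with
\begin{equation}\label{eq:eigen}
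\lim_F\|a*\xi_F-\chi(a)\xi_F\|_p=0\qquad\text{for all }a\in K.
\end{equation}

\begin{prop}\label{prop:abelian}
Let $p\in(1,\infty)\setminus\{2\}$. If $\C G$ has a $p$-admissible homomorphism $\rho$ with constant $1$ on an $L^{p'}$-space, then $G$ is abelian.
\end{prop}
\begin{proof}
By Remark~\ref{rem:dual}, we may assume that $p<2$. The group $G$ acts isometrically on the range $X$ of $\rho(1)$. This space satisfies~\eqref{eq:smooth}, and restricting $\rho(f)$ to it does not change the norm.

Suppose that $a,s\in G$ do not commute. Set $K=\langle a\rangle$ and $b=s^{-1}as$. If $b\in K$, choose a character $\chi$ of $K$ with $\chi(b)\neq\chi(a)$; otherwise take $\chi=1$. For $\ep>0$ and $N\in\N$, define elements of $\C G$ by
\[u=\overline{\chi(a)}a,\qquad e_N=\frac1N\sum_{j=0}^{N-1}u^j,\qquad f_N=e_N+\ep(1-u)se_N.\]
For a unit vector $x\in X$, the vector $y=\rho(e_N)x$ satisfies $\|y\|\leq1$ and $\|\rho(u)y-y\|\leq2/N$. Lemma~\ref{lma:smooth}, with $v=\ep\rho(s)y$ and $M=\lceil\sqrt N\,\rceil$, gives
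\[\limsup_{N\to\infty}\|\rho(f_N)\|^2\leq1+8\kappa\ep^2.\]

On the other hand, \eqref{eq:eigen} shows that $f_N*\xi_F$ is asymptotic to
\[\xi_F+\ep\,s*\big(\xi_F-\overline{\chi(a)}\,b*\xi_F\big).\]
The second summand is supported in $sK\cup asK$, which is disjoint from $K$ because $s\notin K$. Its norm tends to $c\ep$, where $c=|\chi(a)-\chi(b)|>0$ if $b\in K$, and $c=2^{1/p}$ otherwise. Thus
\[\|\rho(f_N)\|^2\geq\|f_N\|_{\lambda,p}^2\geq(1+c^p\ep^p)^{2/p}\geq1+c^p\ep^p\]
for all $N$. Since $p<2$, the two estimates are incompatible for small $\ep$.
\end{proof}

\begin{thm}\label{thm:isometric}
Let $G$ be a nontrivial locally compact group, and let $p,q\in[1,\infty)$. A $p$-convolution algebra of $G$ has an isometric representation on an $L^q$-space if and only if one of the following holds:
\begin{enumerate}
\item $p=q$;
\item $G$ is abelian and $p=2$; or
\item $G$ is abelian and $\frac1p+\frac1q=1$.
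\end{enumerate}
\end{thm}
\begin{proof}
Sufficiency of~(1) is clear. In case~(2), the algebra has the form $C_0(Y)$, and it acts on $\ell^q(Y)$. In case~(3), the algebra is commutative, so the transpose of an isometric representation on an $L^p$-space is again multiplicative.

Conversely, suppose that there is an isometric representation and that $p\neq q$. If $p\neq2$, then Propositions~\ref{prop:reduction}, \ref{prop:cyclic} and~\ref{prop:abelian} give~(3). If $p=2$, then the algebra is a $C^*$-algebra. By \cite{GT20}, a $C^*$-algebra with an isometric representation on an $L^q$-space, for some $q\in[1,\infty)\setminus\{2\}$, is commutative. This gives~(2).
\end{proof}

In particular, if $G$ is nonabelian and $p\in(1,\infty)\setminus\{2\}$, then $F^p_\lambda(G)$ and $F^{p'}_\lambda(G)$ are not isometrically isomorphic. Hence $\|\lambda_p(h)\|\neq\|\lambda_{p'}(h)\|$ for some $h\in L^1(G)$, which extends Herz's theorem from finite groups to all locally compact groups.

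To pass to isomorphic representations, we need a fact about groups. It relies on the theorem of Isaacs and Passman \cite{IP}: if $\C L$ satisfies a polynomial identity, then $L$ has an abelian subgroup of finite index.

\begin{lma}\label{lma:group}
Let $L$ be a solvable group and let $m\in\N$. Suppose that, for every subgroup $K$, each orbit of the normalizer of $K$ on the characters of $K$ has at most $m$ elements. Then $L$ is virtually abelian.
\end{lma}
\begin{proof}
Assume first that $D=[L,L]$ is abelian. Let $f\in\C L$ satisfy $f(1)\neq0$, and choose a character $\psi$ of $D$ with $\sum_{t\in D}f(t)\psi(t)\neq0$. By Zorn's lemma, $\psi$ has a maximal extension to a character $\chi$ of a subgroup $K\supseteq D$. This subgroup is normal. If $s\in L$ fixes $\chi$, then $\langle K,s\rangle/\ker\chi$ is abelian, so $\chi$ extends to $\langle K,s\rangle$, and hence $s\in K$. Therefore $[L:K]\leq m$.

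Averaging over the characters $\eta$ of $K/D$, we find one with $\sum_{t\in K}f(t)\chi(t)\eta(t)\neq0$. This sum is a diagonal entry of $f$ in the representation induced from $\chi\eta$. Since every nonzero element of $\C L$ has a translate that is nonzero at $1$, the representations of dimension at most $m$ separate the points of $\C L$. Thus $\C L$ satisfies the standard identity of degree $2m$, and $L$ is virtually abelian.

In general, we use induction on the derived length, noting that the hypothesis passes to subgroups and quotients. The quotient of $L$ by its last nontrivial derived subgroup is virtually abelian. So $L$ has a metabelian subgroup of finite index, to which the first part applies.
\end{proof}

\begin{prop}\label{prop:solvable}
Let $p\in(1,\infty)\setminus\{2\}$. If $\C G$ has a $p$-admissible homomorphism $\rho$ on an $L^{p'}$-space, then every solvable subgroup $L$ of $G$ is virtually abelian.
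\end{prop}
\begin{proof}
We may assume that $p<2$. Let $C$ be the constant of $\rho$. On the range $X$ of $\rho(1)$, define a new norm whose square at $x$ is the value of a right invariant mean of $L$ on $t\mapsto\|\rho(t)x\|^2$. This norm is $L$-invariant, satisfies~\eqref{eq:smooth}, and is within a factor $C$ of the original one. We use it from now on, so that $\|f\|_{\lambda,p}\leq C^4\|\rho(f)|_X\|$ for $f\in\C L$.

Fix $n\in\N$ with $n^{1/p}>C^4\sqrt{(2\kappa+1)n}$. Let $\delta\in(0,\frac12)$ be a small number, depending only on $n$ and $\kappa$, to be specified below. Cover the circle by $d$ arcs of length at most $\delta$. By Lemma~\ref{lma:group}, it suffices to show that no character $\chi$ of a subgroup $K\subseteq L$ has $2d^n$ distinct conjugates under the normalizer of $K$ in $L$. Suppose otherwise.

\textbf{Claim:} \emph{There are distinct conjugates $\chi_1,\ldots,\chi_n$ of $\chi$, elements $a_1,\ldots,a_n\in K$, and scalars $\omega_1,\ldots,\omega_n$ of modulus one, such that}
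\[|\chi_i(a_i)-\omega_i|\geq\tfrac12\qquad\text{and}\qquad|\chi_j(a_i)-\omega_i|\leq\delta\quad\text{for }j<i.\]

We proceed downwards from $i=n$, keeping a set $\Xi_i$ of at least $2d^i$ conjugates. Take two different elements of $\Xi_i$. Their quotient is a nontrivial character, so their values at some $a_i\in K$ are at distance at least $1$. Choose a subset $\Xi_{i-1}\subseteq\Xi_i$ of size at least $2d^{i-1}$ whose values at $a_i$ lie in a single arc, and let $\omega_i$ be a point of that arc. One of the two chosen characters takes a value at $a_i$ whose distance from $\omega_i$ is at least $\frac12$; call it $\chi_i$. Then $\chi_i\notin\Xi_{i-1}$, and the claim follows.

Write $\chi_j(a)=\chi(s_j^{-1}as_j)$ with $s_j\in L$. Averaging $\overline{\chi(t)}t$ over a F\o lner set in $K$, we obtain $e\in\C K$ with $\|e\|_1=1$ and
\[\|a_is_je-\chi_j(a_i)s_je\|_1\leq\delta\qquad\text{for all }i,j.\]
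Set $f=\sum_js_je$. The cosets $s_jK$ are distinct, and $e*\xi_F-\xi_F\to0$ by~\eqref{eq:eigen}. Hence $\|f\|_{\lambda,p}\geq n^{1/p}$.

Now let $x\in X$ be a unit vector, and set $y_j=\rho(s_je)x$. For fixed $i$, set
\[y=\sum_{j<i}y_j,\qquad u=\overline{\omega_i}\rho(a_i),\qquad v=\frac{y_i}{1-\overline{\omega_i}\chi_i(a_i)}.\]
Then $\|y\|\leq n$, $\|uy-y\|\leq2n\delta$, $\|v\|\leq2$, and $\|(v-uv)-y_i\|\leq2\delta$. If $\delta$ is small enough in terms of $n$ and $\kappa$, then Lemma~\ref{lma:smooth}, with $M=\lceil\delta^{-1/2}\rceil$, gives
\[\|y+y_i\|^2\leq\|y\|^2+2\kappa+1.\]
Summing over $i$, we get $\|\rho(f)|_X\|^2\leq(2\kappa+1)n$. This contradicts the choice of $n$.
\end{proof}

Free groups need a different argument. The convolution estimate in the next proof is of the kind used for asymmetry in \cite{Loh, Pyt}.

\begin{prop}\label{prop:free}
Let $p\in(1,\infty)\setminus\{2\}$. If $G$ has a discrete nonabelian free subgroup, then no reduced $p$-convolution algebra of $G$ has an isomorphic representation on an $L^{p'}$-space.
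\end{prop}
\begin{proof}
Suppose otherwise, and let $\Gamma$ be a discrete subgroup freely generated by $a,b_1,b_2,\ldots$. By Proposition~\ref{prop:reduction}, there is a homomorphism $\rho$ from $\C\Gamma$ to the operators on an $L^{p'}$-space with $C^{-1}\|f\|_{\lambda,p}\leq\|\rho(f)\|\leq C\|f\|_{\lambda,p}$. Passing to $\rho^\vee$ if necessary, we may assume that $p<2$.

Let $n\in\N$, choose $N\geq n^{p'}$, and set $e=\frac1N\sum_{j=1}^Na^j$. Then $\|e\|_{\lambda,p}=1$. Let $V$ be the set of reduced words beginning with $a$ or $a^{-1}$. The sets $a^j(\Gamma\setminus V)$ are disjoint, so
\[\|e*\xi\|_p\leq\|1_V\xi\|_p+N^{-1/p'}\|\xi\|_p\qquad\text{for }\xi\in\ell^p(\Gamma).\]
The sets $b_jV$ are also disjoint. For any signs $\eta_1,\ldots,\eta_n$, the element $h_\eta=e\sum_j\eta_jb_j^{-1}$ therefore satisfies
\[\|h_\eta*\xi\|_p\leq\sum_{j=1}^n\|1_{b_jV}\xi\|_p+\|\xi\|_p\leq2n^{1/p'}\|\xi\|_p.\]
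Averaging over the signs, we have $ne=\mathbb E\big(h_\eta\sum_j\eta_jb_j\big)$. Iterating~\eqref{eq:smooth} gives $\mathbb E\|\sum_j\eta_j\rho(b_j)x\|\leq C\sqrt{\kappa n}\,\|x\|$ for all $x$. Hence
\[n/C\leq n\|\rho(e)\|\leq2C^2n^{1/p'}\sqrt{\kappa n},\]
which is false for large $n$, because $p'>2$.
\end{proof}

By the Tits alternative, the next result applies in particular to all infinite finitely generated linear groups, with the discrete topology.

\begin{thm}\label{thm:tits}
Let $G$ be an infinite locally compact group that is virtually solvable or has a discrete nonabelian free subgroup. Let $p,q\in[1,\infty)$ with $q>1$. A reduced $p$-convolution algebra of $G$ has an isomorphic representation on an $L^q$-space if and only if one of the following holds:
\begin{enumerate}
\item $p=q$;
\item $p=2$; or
\item $G$ is virtually abelian and $\frac1p+\frac1q=1$.
\end{enumerate}
If $G$ is virtually solvable, the same is true for $F^p(G)$.
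\end{thm}
\begin{proof}
Virtually solvable groups are amenable, so $F^p(G)=F^p_\lambda(G)$ for them \cite{GT15}. It thus suffices to treat the reduced algebras.

Sufficiency of~(1) is clear. Condition~(2) is sufficient because, for $q>1$, every Hilbert space is isomorphic to a complemented subspace of an $L^q$-space. In case~(3), $G$ has an open abelian subgroup $K$ of finite index $m$. Elements of $CV_p(G)$ commute with right translations. Decomposing $G$ into left cosets of $K$ therefore embeds $CV_p(G)$ isomorphically into the $m\times m$ matrices over the algebra of translation invariant operators on $L^p(K)$. The latter algebra is commutative, so it acts isometrically on $L^{p'}(K)$ by transposition. Hence $CV_p(G)$ has an isomorphic representation on $L^{p'}(K)^m$.

Conversely, suppose that there is an isomorphic representation and that $p\notin\{2,q\}$. The group $G$ has an infinite amenable subgroup, so $q=p'$ by Theorems~\ref{thm:large} and~\ref{thm:small}. By Proposition~\ref{prop:free}, $G$ must be virtually solvable. It is then virtually abelian by Propositions~\ref{prop:reduction} and~\ref{prop:solvable}.
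\end{proof}

We end this section with the statement that we have not been able to decide.

\begin{qst}\label{qst}
Does the conclusion of Theorem~\ref{thm:tits} hold for every infinite locally compact group?
\end{qst}

Conditions (1)--(3) are sufficient for every group. Necessity is left open in two situations. The first is $\frac12<\theta_p<\theta_q$, for the discrete torsion groups described in Remark~\ref{rem:large}, such as Tarski monsters of prime exponent. The second is $q=p'$, for groups that have no discrete nonabelian free subgroup and whose solvable subgroups are all virtually abelian.

\section{An application to crossed products}

Let $\alpha$ be an action of $G$ on a nonempty locally compact Hausdorff space $X$. The full and reduced $L^p$-crossed products of Phillips \cite{Phi} are the completions of $L^1(G,C_0(X),\alpha)$ with respect to the integrated forms $\pi\rtimes v$ of all, respectively all regular, nondegenerate contractive covariant representations on $L^p$-spaces. Their isometric representations were studied in Section~5 of~\cite{GT}. Since our obstructions only involve admissible homomorphisms, they carry over to this setting.

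\begin{thm}\label{thm:crossed}
Let $p,q\in[1,\infty)$ with $p\neq2$, and let $A$ be the full or the reduced $L^p$-crossed product of $(G,X,\alpha)$.
\begin{enumerate}
\item If $G$ is infinite and $A$ has an isomorphic representation on an $L^q$-space, then $\theta_p\leq\theta_q$. Equality holds if $G$ has large amenable subgroups.
\item If $G$ is nontrivial, $p\neq q$, and $A$ has an isometric representation on an $L^q$-space, then $q=p'$ and $G$ is abelian.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~5.5 in~\cite{GT}, $A$ has a contractive left approximate identity $(e_\beta)$. The formula $(L_gb)(h)=\alpha_g(b(g^{-1}h))$ defines an action of $G$ by left multipliers on $L^1(G,C_0(X),\alpha)$. By covariance, its linear extension satisfies
\[(\pi\rtimes v)(L_fb)=v(f)(\pi\rtimes v)(b)\qquad\text{for }f\in\C G.\]
Hence $L_f$ extends to $A$, with $\|L_f\|\leq\|f\|_{\un,p}$. For a nonzero regular covariant representation, $(\pi\rtimes v)(L_fe_\beta)$ converges strongly to $v(f)=\lambda_p(f)\otimes\mathrm{id}$. Thus $\|L_f\|\geq\|\lambda_p(f)\|\geq\|f\|_{\lambda,p}$. Lemma~\ref{lma:extend} now provides a $p$-admissible homomorphism on an $L^q$-space, with constant $1$ in the isometric case. Part~(1) follows from Theorems~\ref{thm:large} and~\ref{thm:small}, and part~(2) from Propositions~\ref{prop:cyclic} and~\ref{prop:abelian}.
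\end{proof}

Applying part~(1) to the exponent farther from $2$, as measured by $\theta$, we obtain our last result.

\begin{cor}
Let $p,q\in[1,\infty)$. If an $L^p$-crossed product and an $L^q$-crossed product of two such actions of infinite groups, full or reduced, are isomorphic as Banach algebras, then $p$ and $q$ are equal or conjugate.
\end{cor}

\end{document}
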